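\documentclass{article}

\usepackage{bbm}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[subsection]
\newtheorem{Example}[Definition]{Example}

\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}

\theoremstyle{remark}
\newtheorem{Remark}[Definition]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
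\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\kk}{\mathbbm{k}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PR}{\mathbf{Pr}}
\newcommand{\Mor}{\mathrm{Mor}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\mop}{\mathrm{mop}}

\title{Full Dualizability of Braided Categories\\ over a Symmetric Base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\cE$ be the category of modules over a commutative ring, of quasi-coherent sheaves on an algebraic stack, or of ind-objects in a symmetric tensor category. We show that a locally presentable braided category $\cA$ enriched over $\cE$ is fully dualizable in the Morita 4-category over $\cE$ if and only if its symmetric center is separable over $\cE$ and $\cA$ is invertible over its symmetric center. No finiteness, rigidity or compact generation hypothesis is placed on $\cA$.

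As an application, we decide when a finite braided tensor category is fully dualizable over a finite symmetric tensor category. When the enrichment is fully faithful, this amounts to the invertibility of a single categorical dimension. We also prove that some hypothesis on $\cE$ is needed: over a suitable symmetric pre-tensor category, there is a fully dualizable braided category for which both conditions fail.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

According to the cobordism hypothesis \cite{BD,L:TFT}, fully dualizable objects of a symmetric monoidal $n$-category classify fully extended framed $n$-dimensional topological field theories. The higher Morita categories of \cite{Hau,JFS} are the main algebraic source of such objects, and one would like to recognize their fully dualizable objects by algebraic means.

For associative algebras over a commutative ring, the answer is classical. The fully dualizable objects of the Morita 2-category are the separable algebras whose underlying module is finitely generated projective, and the invertible objects are the Azumaya algebras. A theorem of Auslander and Goldman \cite{AG} relates the two notions: an algebra is separable if and only if its center is separable and it is Azumaya over its center.

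We are concerned with the Morita 4-category $\Mor_2(\PR)$ of locally presentable braided categories. Brochier, Jordan and Snyder proved that separable braided tensor categories are fully dualizable \cite{BJS}. Building on \cite{Shi}, it was then shown in \cite{BJSS} that non-degenerate finite braided tensor categories are invertible. D\'ecoppet \cite{D:relative} unified these results over an algebraically closed field. He proved that every finite braided tensor category $\cA$ is invertible over its symmetric center $\cZ_{(2)}(\cA)$, and deduced that $\cA$ is fully dualizable if $\cZ_{(2)}(\cA)$ is separable. Invertibility over the symmetric center had been obtained earlier for certain quantum groups by Kinnear \cite{Kin}. In the converse direction, D\'ecoppet and Stroi\'nski showed that a fully dualizable finite braided pre-tensor category over a perfect field has separable symmetric center \cite[Corollary 1.4]{DS}.

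These results on full dualizability concern finite categories over a field, and rely on Frobenius-Perron dimensions or on the structure theory of finite categories. For arbitrary $E_2$-algebras, the criteria of \cite{BJSS}, extended to $E_n$-algebras in \cite{BV,SSS}, describe 3-dualizability and invertibility, but not 4-dualizability. We prove that the analogue of the Auslander-Goldman theorem holds for all locally presentable braided categories, over a large class of bases. We also show that it does not hold over every base.

\subsection*{Results}
\addcontentsline{toc}{subsection}{Results}

Fix a commutative ring $\kk$, and let $\PR$ be the 2-category of locally presentable $\kk$-linear categories and cocontinuous functors. A \emph{base} is a commutative algebra $\cE$ in $\PR$. An \emph{$\cE$-enriched braided category} is an $E_2$-algebra $\cA$ in the 2-category $\PR_{\cE}$ of $\cE$-modules. We say that $\cA$ is fully dualizable, or invertible, \emph{over $\cE$} if it is so in $\Mor_2(\PR_{\cE})$.

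\subsubsection*{Full Dualizability}

A base is \emph{rigid abelian} if it is the ind-completion of a small abelian symmetric monoidal category in which every object has a dual. A \emph{point} of $\cE$ is a morphism from $\cE$ to a rigid abelian base. We say that $\cE$ has \emph{enough points} if a morphism between dualizable objects of $\cE$ is invertible whenever its image under every point is. Modules over a commutative ring and quasi-coherent sheaves on an algebraic stack have enough points, since a map of vector bundles is invertible if it is so on every fiber. The ind-completion of any symmetric tensor category, finite or not, has enough points tautologically.

A commutative algebra $\cZ$ in $\PR_{\cE}$ is \emph{separable over $\cE$} if its unit and multiplication functors have left and right adjoints as module functors, and the counit of the adjunction between the multiplication and its right adjoint splits. See Definition \ref{def:separable}.

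\begin{maintheorem}\label{main:general}
Let $\cE$ be a base with enough points, and let $\cA$ be any $\cE$-enriched braided category. Then $\cA$ is fully dualizable over $\cE$ if and only if $\cZ_{(2)}(\cA)$ is separable over $\cE$ and $\cA$ is invertible over $\cZ_{(2)}(\cA)$.
\end{maintheorem}

\noindent As in \cite{D:relative}, a finite tensor category will mean the ind-completion of a finite multitensor category in the sense of \cite{EGNO}. It is called separable if both it and its Drinfeld center are semisimple.

\begin{maincorollary}\label{main:field}
Let $\kk$ be a perfect field. An arbitrary object $\cA$ of $\Mor_2(\PR)$ is fully dualizable if and only if $\cZ_{(2)}(\cA)$ is a separable finite tensor category and $\cA$ is invertible over $\cZ_{(2)}(\cA)$.
\end{maincorollary}

\noindent The second condition cannot be omitted, as there are non-degenerate braided categories that are not invertible \cite[Remark 1.7]{BJSS}.

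\subsubsection*{Finite Braided Tensor Categories}

For finite braided tensor categories, invertibility over the symmetric center is supplied by \cite{D:relative}. We obtain a relative form of D\'ecoppet's full dualizability theorem together with its converse. Below, $\mathbb{F}_{\cE/\cZ}$ denotes his relative universal Hopf algebra.

\begin{maintheorem}\label{main:finite}
Let $\cE$ be a finite symmetric tensor category over a perfect field, and let $\cA$ be an $\cE$-enriched finite braided tensor category with symmetric center $\cZ$. Then $\cA$ is fully dualizable over $\cE$ if and only if $\cZ$ is separable over $\cE$. If $\cE\rightarrow\cZ$ is fully faithful, this holds if and only if the categorical dimension of $\mathbb{F}_{\cE/\cZ}$ is invertible.
\end{maintheorem}

\subsubsection*{The Hypothesis on the Base}

The two conditions of Theorem \ref{main:general} imply full dualizability over every base. The converse fails in general, even among pre-tensor categories. Recall that these are the monoidal categories with enough compact projective objects, all of which have duals.

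\begin{maintheorem}\label{main:counter}
There exist a symmetric pre-tensor category $\cE$ over $\mathbb{C}$ and an $\cE$-enriched braided pre-tensor category $\cA$ such that $\cA$ is fully dualizable over $\cE$, but $\cZ_{(2)}(\cA)$ is not separable over $\cE$, and $\cA$ is not invertible over $\cZ_{(2)}(\cA)$.
\end{maintheorem}

\noindent The corresponding question for separable associative algebras in a general symmetric monoidal category is discussed in \cite[Section 6]{Ram}.

\subsubsection*{Relation to Topological Field Theories}

We do not use the cobordism hypothesis, but it guides the proof. One should think of $\cZ_{(2)}(\cA)$ as the value of a field theory on the 2-sphere. Unpublished work of Freed and Teleman, described and developed in \cite{SP}, shows that the invertibility of an oriented theory can be detected on a sphere of at most half its dimension. It is remarked in \cite{JF} that arguments of this kind can be phrased through dualizability data. In Section \ref{sec:handles}, we prove an algebraic statement of this type for an arbitrary 4-dualizable object. It takes the place of Frobenius-Perron dimensions.

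In Section \ref{sec:center}, we show that full dualizability passes in both directions between $\cE$ and a separable symmetric center. One direction follows the idea of \cite[Theorem 4.3.1]{D:relative}. We then prove that the symmetric center is separable, using the category that the theory would attach to the 2-torus. This last step is the only one in which points are needed.

\section{Preliminaries}

Throughout, $\cE$ is a base, and an undecorated $\boxtimes$ denotes $\boxtimes_{\cE}$.

\subsection{Module Categories}

Let $\cB$ be an algebra in $\PR$. Adjoints of $\cB$-module functors are always taken in the 2-category of $\cB$-modules in $\PR$, and are denoted by $F^L$ and $F^R$. We use three standard facts.

\begin{enumerate}[label=(P\arabic*)]
\item An ordinary adjoint of a $\cB$-module functor carries a lax or oplax module structure. It is an adjoint in our sense precisely when it is cocontinuous and this structure is invertible. Invertibility may be checked on objects generating $\cB$ under colimits and tensor products, and it is automatic on objects with duals. See \cite[Section 4]{BJS}.
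\item A retract of a module functor with a left, respectively right, adjoint has such an adjoint. This holds because functor categories are idempotent complete.
\item A left $\cB$-module $\cN$ is \emph{dualizable} if $\Hom_{\cB}(\cN,\cB)\boxtimes_{\cB}\cN\rightarrow\End_{\cB}(\cN)$ is an equivalence. This condition does not refer to a base, and is preserved by extension of scalars. If a $\cB$-$\cC$-bimodule $\cN$ is dualizable over $\cB$ and $\cN'$ is dualizable over $\cC$, then $\cN\boxtimes_{\cC}\cN'$ is dualizable over $\cB$. For any algebra $R$ in $\cB$, the module $\Mod_{\cB}(R)$ is dualizable. See \cite[Sections 4.6.2 and 4.8.4]{L:HA}.
\end{enumerate}

\begin{Lemma}\label{lem:smoothproper}
Let $\cU\rightarrow\cV$ be a morphism of bases such that $\cV$ is dualizable over both $\cU$ and $\cV\boxtimes_{\cU}\cV$. Let $\cB$ be an algebra in $\PR_{\cU}$, and set $\cB'=\cB\boxtimes_{\cU}\cV$. A $\cB'$-module $\cN$ is dualizable over $\cB'$ if and only if it is dualizable over $\cB$.
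\end{Lemma}
\begin{proof}
As $\cB'$ is dualizable over $\cB$, the forward implication follows from (P3). Conversely, if $\cN$ is dualizable over $\cB$, then $\cB'\boxtimes_{\cB}\cN\simeq\cV\boxtimes_{\cU}\cN$ is dualizable over $\cB'$. It has a commuting action of $\cV\boxtimes_{\cU}\cV$, and $\cN\simeq(\cV\boxtimes_{\cU}\cN)\boxtimes_{\cV\boxtimes_{\cU}\cV}\cV$. We conclude by (P3).
\end{proof}

\subsection{Higher Morita Categories}

Let $\cA$ be an $\cE$-enriched braided category. Its Harish-Chandra category is
$$\HC_{\cE}(\cA)=\cA\boxtimes_{\cA\boxtimes\cA^{\rev}}\cA^{\mop}.$$
We take from the literature the following facts about the symmetric monoidal 4-category $\Mor_2(\PR_{\cE})$ of \cite{Hau,JFS}. The first three are found in \cite[Section 2]{BJSS}, which builds on \cite{GS}. See also \cite{BV,SSS}.

\begin{enumerate}[label=(M\arabic*)]
\item The endomorphisms of the unit of $\Mor_2(\PR_{\cE})$ form the Morita 3-category $\Mor_1(\PR_{\cE})$. The endomorphisms of the unit of the latter form $\PR_{\cE}$.
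\item The object $\cA$ is 2-dualizable, and $\mathrm{coev}^R\circ\mathrm{coev}\simeq\HC_{\cE}(\cA)$. The unit of $\mathrm{coev}\dashv\mathrm{coev}^R$ is $\cA$ as a module over $\HC_{\cE}(\cA)$. The unit of $\mathrm{ev}\dashv\mathrm{ev}^R$ is $\cA$ as a centered bimodule from $\cA\boxtimes\cA^{\rev}$ to $\cA\boxtimes\cA^{\mop}$.
\item The object $\cA$ is 3-dualizable if and only if it is dualizable as a module over $\cE$, over $\cA\boxtimes\cA^{\mop}$, and over $\HC_{\cE}(\cA)$.
\item We have $\End_{\HC_{\cE}(\cA)}(\cA)\simeq\cZ_{(2)}(\cA)$. Indeed, the left-hand side is the centralizer of the images of $\cA$ and $\cA^{\rev}$ in the Drinfeld center of $\cA$. See \cite[Proposition 3.7]{BJSS} and \cite[Lemma 3.1.1]{D:relative}.
\end{enumerate}

A morphism of bases $\cE\rightarrow\cK$ induces a symmetric monoidal functor $(-)\boxtimes\cK$ between Morita 4-categories, which preserves dualizability data. By (M3) and (M4), if $\cA$ is 3-dualizable over $\cE$, then
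\begin{equation}\label{eq:basechange}
\cZ_{(2)}(\cA)\boxtimes\cK\simeq\cZ_{(2)}(\cA\boxtimes\cK).
\end{equation}

If $\cE$ and $\cA$ are pre-tensor categories, then $\cA$ is a 3-dualizable object of the sub-4-category $\Mor_2^{\mathrm{pre}}(\PR_{\cE})$ by \cite[Proposition 1.6.1]{D:relative}, following \cite{BJS}. That subcategory is full on 3- and 4-morphisms. Hence, full dualizability and invertibility of $\cA$ mean the same there as in $\Mor_2(\PR_{\cE})$.

\subsection{Relative Separability}

Let $\cZ$ be a commutative algebra in $\PR_{\cE}$. Denote its unit by $u:\cE\rightarrow\cZ$ and its multiplication by $T:\cZ\boxtimes\cZ\rightarrow\cZ$. The next definition adds finiteness conditions to the usual notion of a separable algebra in a monoidal 2-category, for which see \cite{D:rigid}.

\begin{Definition}\label{def:separable}
We say that $\cZ$ is \emph{separable over $\cE$} if:
\begin{enumerate}[label=(S\arabic*)]
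\item The $\cE$-module functor $u$ has left and right adjoints.
\item The $\cZ\boxtimes\cZ$-module functor $T$ has left and right adjoints.
\item The counit $TT^R\rightarrow\id$ has a section that is a $\cZ\boxtimes\cZ$-module natural transformation.
\end{enumerate}
\end{Definition}

Assume (S2). Then $R:=T^R(\one)$ is a commutative algebra in $\cZ\boxtimes\cZ$, whose multiplication we denote by $\mu$. Since $T$ is essentially surjective, $T^R$ is conservative. The Barr-Beck theorem therefore identifies $\cZ$ with $\Mod_{\cZ\boxtimes\cZ}(R)$ and $T$ with the free module functor. The object $R$ is dualizable, because $T^RT\cong R\otimes(-)$ has the left adjoint $T^LT$. In particular, $T^R$ has a further right adjoint, namely $R^*\otimes(-)$. We write $\tr:R\rightarrow\one$ for the trace of the regular representation, and $\tau:R\rightarrow R^*$ for the $R$-module map induced by the trace form $\tr\circ\mu$.

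\begin{Lemma}\label{lem:trace}
Assume (S2). Then (S3) holds if and only if the algebra $R$ is separable, if and only if $\tau$ is invertible.
\end{Lemma}
\begin{proof}
Module endofunctors of $\cZ$ are $R$-$R$-bimodules in $\cZ\boxtimes\cZ$, and the counit $TT^R\rightarrow\id$ corresponds to $\mu$. This gives the first equivalence. The second is proven as for ordinary algebras.

If $\tau$ is invertible, let $\delta:\one\rightarrow R\otimes R$ be the copairing of the trace form. As the form is invariant, $\delta$ induces a bimodule map $R\rightarrow R\otimes R$. Computing the trace with this self-duality gives $\tr=\tr(\mu\delta\cdot -)$. Hence $\mu\delta$ is the unit of $R$.

Conversely, let $\delta$ be a separability idempotent. It cuts out a direct factor of $R\otimes R$, which $\mu$ identifies with $R$. The map $R\otimes\tr$ is the trace of the $R$-algebra $R\otimes R$, so it agrees with $\mu$ on that factor. Thus $(R\otimes\tr)(\delta\cdot(1\otimes -))=\id_R$. This says that $\delta$ is a copairing for the symmetric form $\tr\circ\mu$.
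\end{proof}

\section{Dualizability Data and Invertibility}\label{sec:handles}

We first work in an arbitrary symmetric monoidal 4-category $\mathfrak{C}$. We compare the iterated units and counits attached to an object, and deduce a criterion for invertibility. We then specialize to braided categories.

\subsection{Iterated Units and Counits}

Regard objects of $\mathfrak{C}$ as 0-morphisms, with duals playing the role of adjoints. If an $n$-morphism $f$ has a right adjoint, we denote the unit and counit by
$$f_{\eta}:\id\rightarrow f^Rf,\qquad f_{\eps}:ff^R\rightarrow\id.$$
For a word $w$ in the letters $\eta$ and $\eps$, we set $f_{w\eta}=(f_w)_{\eta}$ and $f_{w\eps}=(f_w)_{\eps}$ whenever $f_w$ has a right adjoint. We write $|w|$ for the length of $w$, and $\overline{w}$ for the word obtained by exchanging the two letters.

For $n\geq 1$, every $n$-morphism is a 1-morphism of an ambient higher category, which is either $\mathfrak{C}$ or one of its iterated $\Hom$-categories.

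\begin{Definition}
Let $n\geq 1$. Two $n$-morphisms $f$ and $f'$ are \emph{congruent}, written $f\sim f'$, if $f'\cong y\circ E(f)\circ x$ for some equivalence $E$ between their ambient higher categories and some invertible $n$-morphisms $x$ and $y$.
\end{Definition}

This is an equivalence relation. If $f\sim f'$ and $f$ has a right adjoint, then so does $f'$, and we have $f^R\sim f'^R$, $f_{\eta}\sim f'_{\eta}$ and $f_{\eps}\sim f'_{\eps}$. The same holds for left adjoints. In particular, the congruence class of $f_w$ is independent of all choices. Congruence preserves invertibility. For 4-morphisms, it also preserves split monomorphisms and split epimorphisms.

The first part of the next lemma is well known, see \cite[Section 3.4]{L:TFT}. Similar manipulations of units and counits appear in \cite{Ara,BJSS,BV}.

\begin{Lemma}\label{lem:exchange}
Let $f$ be an $n$-morphism, $0\leq n\leq 2$, with right adjoint $g$. Assume that $\eta=f_{\eta}$ and $\eps=f_{\eps}$ have right adjoints.
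\begin{enumerate}
\item There is an adjunction $g\dashv f$ with unit $\eps^R$ and counit $\eta^R$. If $\eps^L$ and $\eta^L$ exist, they are also the unit and counit of such an adjunction.
\item We have $f_{\eta\eps}\sim f_{\eps\eta}$.
\end{enumerate}
\end{Lemma}
\begin{proof}
For the first part, take right, respectively left, adjoints in the triangle identities of $f\dashv g$.

For the second part, set $p=f\eta:f\rightarrow fgf$ and $v=\eps f:fgf\rightarrow f$, so that $vp\cong\id$. The adjunctions $f\dashv g$ and $g\dashv f$ give equivalences
\begin{align*}
\End(gf)&\xrightarrow{\simeq}\Hom(fgf,f), & \alpha&\mapsto v\circ(f\alpha),\\
\End(fg)&\xrightarrow{\simeq}\Hom(fgf,f), & \beta&\mapsto p^R\circ(\beta f).
\end{align*}
The first sends $f_{\eta\eps}$ to $vp_{\eps}:vpp^R\rightarrow v$. The second sends $f_{\eps\eta}$ to $p^Rv_{\eta}:p^R\rightarrow p^Rv^Rv$. The counit of the composite adjunction $vp\dashv p^Rv^R$ is $\theta=v_{\eps}\circ(vp_{\eps}v^R)$, and it is invertible because $vp$ is. By interchange and the triangle identity for $v$, we have
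$$(\theta v)\circ(vp\,p^Rv_{\eta})\cong(v_{\eps}v)\circ(vv_{\eta})\circ(vp_{\eps})\cong vp_{\eps}.$$
As $vp\cong\id$, this shows that $p^Rv_{\eta}\sim vp_{\eps}$.
\end{proof}

The last assertion below is due to Ara\'ujo \cite{Ara}.

\begin{Proposition}\label{prop:handles}
Let $X$ be an object of $\mathfrak{C}$ such that $X_w$ exists for all $|w|\leq n$, where $n\leq 4$.
\begin{enumerate}
\item If $1\leq|w|\leq n$ and $w'$ is a permutation of $w$, then $X_w\sim X_{w'}$.
\item If $1\leq|w|<n$, then $X_w^R\sim X_{\overline{w}}$.
\item The object $X$ is $n$-dualizable.
\end{enumerate}
\end{Proposition}
\begin{proof}
Lemma \ref{lem:exchange}(2) gives $X_{v\eta\eps}\sim X_{v\eps\eta}$ for every word $v$ with $|v|\leq n-2$. Hence $X_{v\eta\eps v'}\sim X_{v\eps\eta v'}$, which proves the first part.

For the second part, write $w=v\ell$ with $\ell$ a letter. By Lemma \ref{lem:exchange}(1), we have $X_w^R\sim(X_v^R)_{\overline{\ell}}$. If $v$ is empty, this is congruent to $X_{\overline{\ell}}$, since the duality data of $X$ and of its dual differ by the symmetry. Otherwise, it is congruent to $X_{\overline{v}\overline{\ell}}$ by induction.

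Finally, for $1\leq|w|<n$ we have $X_w\sim X_{\overline{w}}^R$, so that $X_w$ also has a left adjoint congruent to $X_{\overline{w}}$. Below dimension $n$, the morphisms congruent to some $X_w$ are therefore closed under taking left and right adjoints, and the units and counits of these adjunctions. This is the third part.
\end{proof}

\subsection{A Criterion for Invertibility}

In the field theory associated to $X$, the 3-morphism $X_{\eta\eta\eta}$ corresponds to the 3-ball, viewed as a bordism from the empty set to the 2-sphere.

\begin{Theorem}\label{thm:sphere}
A 4-dualizable object $X$ of $\mathfrak{C}$ is invertible if $X_{\eta\eta\eta}$ is invertible.
\end{Theorem}
\begin{proof}
Write $M=X_{\eta\eta}$, $u=M_{\eta}$ and $c=M_{\eps}$. By Proposition \ref{prop:handles}, we have $c_{\eta}\sim u_{\eps}$, so that $c_{\eta}$ is invertible. By Lemma \ref{lem:exchange}(1), both $(c^L,u^L)$ and $(c^R,u^R)$ are a unit and a counit for $M^R\dashv M$. Since $u$ is invertible, $u^L\cong u^R$. The counit of an adjunction determines its unit, so $c^L\cong c^R$.

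Let $\alpha:\id\rightarrow cc^R$ be the unit of the resulting adjunction $c^R\dashv c$. As $c_{\eta}$ is invertible, postcomposition with $c$ is fully faithful, so the counit of $c^R\dashv c$ is invertible too. The triangle identities now show that $\alpha c$ and $c^Rc_{\eps}$ are invertible. By interchange,
$$\alpha\circ c_{\eps}=(cc^Rc_{\eps})\circ(\alpha cc^R)$$
is invertible. Hence $c_{\eps}$ is a split monomorphism and $\alpha$ is a split epimorphism. But Proposition \ref{prop:handles} gives
$$\alpha=(c^R)_{\eta}\sim X_{\eps\eps\eta\eta}\sim X_{\eta\eta\eps\eps}=c_{\eps}.$$
Therefore $c_{\eps}$ is invertible, and so is $c$.

Every $X_w$ with $|w|=3$ is congruent to one of $u$, $c$, $c^R$ and $u^R$, and is thus invertible. A morphism whose unit and counit are invertible is itself invertible. We conclude by descending induction on $|w|$.
\end{proof}

\subsection{The Case of Braided Categories}

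Let $\cA$ be an $\cE$-enriched braided category. From now on, we abbreviate
$$\cZ=\cZ_{(2)}(\cA),\qquad\cH=\HC_{\cE}(\cA),\qquad\cA^!=\Hom_{\cH}(\cA,\cH).$$
Suppose that $\cA$ is 3-dualizable. By (M2) and (M4), the 3-morphisms $\cA_{\eta\eta\eta}$, $\cA_{\eta\eta\eps}$ and $\cA_{\eps\eta\eta}$ are respectively the enrichment, the evaluation, and the factorization functor:
$$u:\cE\rightarrow\cZ,\qquad c:\cA\boxtimes\cA^!\rightarrow\cH,\qquad\Phi:\cA\boxtimes\cA^{\rev}\rightarrow\End_{\cA\boxtimes\cA^{\mop}}(\cA).$$
Here $u$ is an $\cE$-module functor, $c$ is an $\cH$-$\cH$-bimodule functor, and $\Phi$ is a centered bimodule functor.

\begin{Proposition}\label{prop:criterion}
An $\cE$-enriched braided category is fully dualizable over $\cE$ if and only if it is 3-dualizable and both $u$ and $c$ have left and right adjoints. In this statement, $c$ may be replaced by $\Phi$.
\end{Proposition}
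\begin{proof}
The conditions are clearly necessary. Assume that they hold, and let $M=\cA_{\eta\eta}$. Then $c^L$ and $u^L$ are the unit and counit of $M^R\dashv M$. As $M^R\sim\cA_{\eps\eps}$, we get $\cA_{\eps\eps\eta}\sim c^L$ and $\cA_{\eps\eps\eps}\sim u^L$. So every $\cA_w$ with $|w|=3$ is congruent to one of $u$, $c$, $c^L$ and $u^L$, all of which have right adjoints. Proposition \ref{prop:handles}(3) applies. The last sentence holds because $\Phi\sim c$.
\end{proof}

\section{The Symmetric Center of a Fully Dualizable Braided Category}\label{sec:center}

In this section, we prove Theorem \ref{main:general}. We begin with the part that is valid over every base. We then establish the separability of the symmetric center over a rigid abelian base, and pass to a base with enough points.

\subsection{Passing to the Symmetric Center}

\begin{Theorem}\label{thm:transfer}
Let $\cE$ be any base, and assume that $\cZ=\cZ_{(2)}(\cA)$ is separable over $\cE$. The following conditions on $\cA$ are equivalent:
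\begin{enumerate}
\item It is fully dualizable over $\cE$.
\item It is fully dualizable over $\cZ$.
\item It is invertible over $\cZ$.
\end{enumerate}
\end{Theorem}
\begin{proof}
Over $\cZ$, the 3-morphism $\cA_{\eta\eta\eta}$ is the identity of $\cZ$. The last two conditions are therefore equivalent by Theorem \ref{thm:sphere}. We compare the first two using Proposition \ref{prop:criterion}.

Set $\cH_{\cZ}=\HC_{\cZ}(\cA)$. The category $\cH$ is an algebra over the base
$$\HC_{\cE}(\cZ)=\cZ\boxtimes_{\cZ\boxtimes\cZ}\cZ\simeq\Mod_{\cZ\boxtimes\cZ}(R\otimes R),$$
and interchanging relative tensor products gives $\cH_{\cZ}\simeq\cH\boxtimes_{\HC_{\cE}(\cZ)}\cZ$. The morphism $\HC_{\cE}(\cZ)\rightarrow\cZ$ is extension of scalars along $\mu$. As $R$ is separable, this is the projection onto a direct factor. Hence $\cH_{\cZ}$ is a direct factor of the algebra $\cH$, and $\cH$ acts on $\cA$ through this factor. In particular, $\cA$ is dualizable over $\cH$ if and only if it is dualizable over $\cH_{\cZ}$, and $\cA^!\simeq\Hom_{\cH_{\cZ}}(\cA,\cH_{\cZ})$.

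Next, $\cZ$ is dualizable over $\cE$, with evaluation $u^RT$ and coevaluation $T^Ru$. The triangle identities hold because $T^R$ is a bimodule functor. Moreover, $\cZ$ is dualizable over $\cZ\boxtimes\cZ$ and over $\HC_{\cE}(\cZ)$ by (P3). Lemma \ref{lem:smoothproper} thus applies to $\cE\rightarrow\cZ$ with $\cB=\cE$, and to $\cZ\boxtimes\cZ\rightarrow\cZ$ with $\cB=\cA\boxtimes\cA^{\mop}$. By (M3), we conclude that $\cA$ is 3-dualizable over $\cE$ if and only if it is 3-dualizable over $\cZ$.

Assume that this is the case. The functor $u$ has both adjoints by (S1), so it remains to compare $c$ with its analogue $c_{\cZ}$ over $\cZ$. We can factor $c$ as
$$\cA\boxtimes\cA^!\xrightarrow{\ \pi\ }\cA\boxtimes_{\cZ}\cA^!\xrightarrow{\ c_{\cZ}\ }\cH_{\cZ}\xrightarrow{\ i\ }\cH,$$
where $\pi=\cA\boxtimes_{\cZ}T\boxtimes_{\cZ}\cA^!$ and $i$ is the inclusion. The projection $i^R$ is a two-sided adjoint of $i$. By the corresponding properties of $T$, both $\pi$ and $\pi^R$ have left and right adjoints, and the identity is a retract of $\pi\pi^R$. So if $c_{\cZ}$ has both adjoints, then so does $c$. Conversely, $c_{\cZ}$ is a retract of $i^Rc\pi^R\cong c_{\cZ}\pi\pi^R$, so it has both adjoints if $c$ does, by (P2). By (P1), it does not matter whether $c_{\cZ}$ is regarded as a functor of $\cH$-$\cH$-bimodules in $\PR_{\cE}$ or of $\cH_{\cZ}$-$\cH_{\cZ}$-bimodules in $\PR_{\cZ}$.
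\end{proof}

Two of the three conditions defining separability are automatic.

\begin{Lemma}\label{lem:S1S2}
If $\cA$ is fully dualizable over a base $\cE$, then $\cZ$ satisfies (S1) and (S2).
\end{Lemma}
\begin{proof}
Condition (S1) is part of Proposition \ref{prop:criterion}. For (S2), view $\cA$ as an $\cH$-$\cZ$-bimodule, and consider the 2-functor
\begin{equation}\label{eq:rho}
\rho=\cA^!\boxtimes_{\cH}(-)\boxtimes_{\cH}\cA
\end{equation}
from $\cH$-$\cH$-bimodules to $\cZ$-$\cZ$-bimodules. We have $\cA^!\boxtimes_{\cH}\cA\simeq\End_{\cH}(\cA)\simeq\cZ$. Under this equivalence, $\rho(c)$ is the composition of endofunctors, which is $T$. As $c$ has both adjoints, so does $T$.
\end{proof}

\subsection{Exactness over a Rigid Abelian Base}

The next result is in the spirit of Stefanich's study of smooth categories \cite{Ste}. Its first step adapts the proof of \cite[Proposition D.7.3.1]{L:SAG}.

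\begin{Proposition}\label{prop:exact}
Let $\cE$ be a rigid abelian base, and let $\cY$ be a fully dualizable object of $\PR_{\cE}$. Then $\cY$ is abelian, and every $\cE$-module functor from $\cY$ to a dualizable $\cE$-module is exact.
\end{Proposition}
\begin{proof}
We first show that filtered colimits in $\cY$ commute with kernels. Choose $\kappa$ such that $\cY$ is locally $\kappa$-presentable. The subcategory $\cY^{\kappa}$ of $\kappa$-compact objects is closed under finite colimits and under the action of dualizable objects of $\cE$. Hence $\cP=\mathrm{ind}(\cY^{\kappa})$ is an $\cE$-module, and the colimit functor $p:\cP\rightarrow\cY$ is a localization of $\cE$-modules. Tensoring with the dual $\cY^{\vee}$ preserves localizations, so $\Hom_{\cE}(\cY,\cP)\rightarrow\End_{\cE}(\cY)$ is essentially surjective. Thus $p$ has a cocontinuous section $s$. For a morphism $f$ of $\cY$, the natural maps
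$$\ker(f)\cong ps(\ker(f))\rightarrow p(\ker(sf))\rightarrow\ker(f)$$
compose to the identity. The functor $f\mapsto p(\ker(sf))$ preserves filtered colimits, since $\cP$ is locally finitely presentable. So does its retract $f\mapsto\ker(f)$.

Every object of $\cE$ is a filtered colimit of dualizable objects, and consequently acts on $\cY$ by a left exact functor. Now let $\cX$ be a dualizable $\cE$-module, and let $x$ be an object of $\cX$. The functor
$$(-)\boxtimes x:\cY\rightarrow\cY\boxtimes\cX\simeq\Hom_{\cE}(\cX^{\vee},\cY),\qquad y\mapsto\{\phi\mapsto\phi(x)\otimes y\},$$
sends kernel diagrams to pointwise kernel diagrams of module functors. These are in particular kernel diagrams, so $(-)\boxtimes x$ is left exact.

A module functor $F:\cY\rightarrow\cN$ with dualizable target corresponds to an object $x$ of $\cX=\cY^{\vee}\boxtimes\cN$. It is the composite of $(-)\boxtimes x$ and $\mathrm{ev}_{\cY}\boxtimes\cN$. The latter functor has a left adjoint, as $\cY$ is fully dualizable. Hence $F$ is left exact, and it is right exact by cocontinuity.

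Finally, the module functors $\cY\rightarrow\cE$ are jointly conservative, because $\cY\simeq\Hom_{\cE}(\cY^{\vee},\cE)$. They are exact and $\cE$ is abelian. So the map from the coimage to the image of any morphism of $\cY$ is invertible.
\end{proof}

\subsection{Separability of the Symmetric Center}

\begin{Proposition}\label{prop:point}
If $\cA$ is fully dualizable over a rigid abelian base $\cE$, then $\cZ$ is separable over $\cE$.
\end{Proposition}
\begin{proof}
By Lemmas \ref{lem:S1S2} and \ref{lem:trace}, we have to show that $R$ is separable.

The maximal subcategory of $\Mor_2(\PR_{\cE})$ with duals and adjoints contains $\cA$, and hence the composite $\cH\simeq\mathrm{coev}^R\circ\mathrm{coev}$. By (M1), it follows that $\cH$ is a fully dualizable object of $\Mor_1(\PR_{\cE})$. Its coevaluation is the regular bimodule. Composing this coevaluation with its right adjoint gives the braided category
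$$\cY=\End_{\cH\boxtimes\cH^{\mop}}(\cH).$$
So $\cY$ is fully dualizable in $\PR_{\cE}$, and the unit $\cE\rightarrow\cY$ has a right adjoint $\Gamma$. Likewise, $\cZ\simeq\cA_{\eta\eta}^R\circ\cA_{\eta\eta}$ is fully dualizable in $\PR_{\cE}$. By Proposition \ref{prop:exact}, both $\cY$ and $\cZ\boxtimes\cZ$ are abelian and have exact tensor products.

Consider the object $V=cc^R$ of $\cY$ and the counit $\omega=c_{\eps}:V\rightarrow\one$. The object $V$ has a dual $V^*$, because $c$ has all iterated adjoints. Let $q:\one\rightarrow Q$ be the cokernel of $\omega$, and let $j:N\rightarrow\one$ be the kernel of $\omega^*:\one\rightarrow V^*$. Arguing as in \cite[Proposition 1.17]{DM}, we show that $qj$ is invertible. By the triangle identity, $\omega\otimes V$ is a split epimorphism, so that $Q\otimes V=0$. As $V^*$ is a retract of $V^*\otimes V\otimes V^*$, we also have $V^*\otimes Q=0$. By exactness, $j\otimes Q$ is invertible. On the other hand, $j\circ(N\otimes\omega)$ is the transpose of $\omega^*j=0$. Hence $N\otimes\omega=0$, and $N\otimes q$ is invertible. Thus $qj=(j\otimes Q)\circ(N\otimes q)$ is invertible.

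Set $e=\id_{\one}-j(qj)^{-1}q$. As $qe=0$, the map $e$ factors through the image $J$ of $\omega$, and so defines a morphism $\one\rightarrow\Gamma(J)$ in $\cE$. Since $\Gamma$ is cocontinuous, $\Gamma(V)\rightarrow\Gamma(J)$ is an epimorphism. Pulling it back, we obtain an epimorphism $\gamma:P\rightarrow\one$ in $\cE$ and a morphism $\sigma:P\otimes\one\rightarrow V$ in $\cY$ such that
$$\omega\circ\sigma=\gamma\otimes e.$$

The 2-functor $\rho$ of \eqref{eq:rho} induces a cocontinuous $\cE$-module functor from $\cY$ to $\End_{\cZ\boxtimes\cZ}(\cZ)$, which is the category of $R$-$R$-bimodules in $\cZ\boxtimes\cZ$. As $\rho(c)=T$, it sends $\omega$ to the epimorphism $\mu$. Therefore $\rho(Q)=0$ and $\rho(e)=\id$. Hence $\rho(\sigma):P\otimes R\rightarrow R\otimes R$ is a bimodule map whose composite with $\mu$ is the epimorphism $\gamma\otimes R$.

Let $L$ be the image of $\rho(\sigma)$, and let $I$ be the kernel of $\mu$. These are ideals of the commutative algebra $R\otimes R$, and $L+I=R\otimes R$. We have $IL=0$, because $R\otimes R$ acts on $P\otimes R$ through $\mu$. It follows that
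$$L\cap I=(L\cap I)(L+I)\subseteq IL+LI=0.$$
So $\mu$ restricts to an isomorphism $L\cong R$, whose inverse is a bimodule section of $\mu$.
\end{proof}

\begin{Theorem}\label{thm:separable}
If $\cA$ is fully dualizable over a base $\cE$ with enough points, then $\cZ$ is separable over $\cE$.
\end{Theorem}
\begin{proof}
By Lemmas \ref{lem:S1S2} and \ref{lem:trace}, it suffices to show that $\tau:R\rightarrow R^*$ is invertible. Let $\Gamma'=u^R\boxtimes u^R:\cZ\boxtimes\cZ\rightarrow\cE$. This functor preserves dualizable objects. Indeed, if $W$ is dualizable, then
$$\Gamma'(W)\otimes(-)\cong\Gamma'\circ(W\otimes-)\circ(u\boxtimes u)$$
is a composite of $\cE$-module functors that have left adjoints. Thus $\Gamma'(R^*\otimes\tau)$ and $\Gamma'(R\otimes\tau)$ are morphisms between dualizable objects of $\cE$.

By \eqref{eq:basechange}, and because 2-functors preserve adjunctions, the formation of these two morphisms commutes with base change. They become invertible at every point by Proposition \ref{prop:point}, and so they are invertible. Applying $\Hom_{\cE}(\one,-)$, we find that $\Hom(R,\tau)$ and $\Hom(R^*,\tau)$ are bijective. Hence $\tau$ is invertible.
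\end{proof}

\noindent Theorem \ref{main:general} is the conjunction of Theorems \ref{thm:transfer} and \ref{thm:separable}.

\section{Applications and a Counterexample}

We make Theorem \ref{main:general} explicit over a field and over a finite symmetric tensor category. We then construct a base over which it fails.

\subsection{Braided Categories over a Field}

\begin{proof}[Proof of Corollary \ref{main:field}]
A finite semisimple symmetric tensor category over a perfect field satisfies (S1) and (S2), by (P1) and because compact preserving functors between finite semisimple categories have both adjoints. It satisfies (S3) if and only if its Drinfeld center is semisimple, by \cite[Corollary 2.5.9]{DSPS}. In view of Theorem \ref{main:general}, it only remains to see that $\cZ$ is a finite semisimple tensor category when $\cA$ is fully dualizable.

As noted in the proof of Proposition \ref{prop:point}, $\cZ$ is then fully dualizable in $\PR$. By Stefanich's classification \cite{Ste}, every such category over a field is the category of modules over a finite dimensional separable algebra. The unit of $\cZ$ is compact by (S1). Its compact objects have duals by (S2) and \cite[Definition-Proposition 1.3]{BJS}, which states that, in the presence of enough compact projectives, these have duals if and only if the tensor product has a right adjoint as a bimodule functor.
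\end{proof}

\begin{Remark}
Let $\kk$ be algebraically closed of characteristic zero, and let $\cA$ be fully dualizable with indecomposable unit. By Deligne's theorem \cite{Del}, the category $\cZ$ has a subcategory $\mathrm{Rep}(G)$, with $G$ a finite group, whose de-equivariantization $\cZ_0$ is $\mathrm{Vec}$ or $\mathrm{sVec}$. Then $\cA$ is the $G$-equivariantization of $\cA\boxtimes_{\cZ}\cZ_0$, which is invertible over $\cZ_0$. The classification of all fully dualizable objects of $\Mor_2(\PR)$ is thereby reduced to that of finite group actions on invertible objects over $\mathrm{Vec}$ and $\mathrm{sVec}$.
\end{Remark}

\subsection{Finite Braided Tensor Categories}

Let $\kk$ be a perfect field, and let $u:\cE\rightarrow\cZ$ be a fully faithful symmetric tensor functor between finite symmetric tensor categories. By \cite[Proposition 2.1.3 and the proof of Proposition 2.2.1]{D:relative}, the category $\cZ\boxtimes\cZ$ is a finite tensor category containing $\cE$ as a full subcategory. The relative universal Hopf algebra is $\mathbb{F}_{\cE/\cZ}=T(R)$.

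\begin{Proposition}\label{prop:dimension}
In this situation, $\cZ$ is separable over $\cE$ if and only if $d=\dim(\mathbb{F}_{\cE/\cZ})$ is invertible in $\End(\one)$.
\end{Proposition}
\begin{proof}
After decomposing along the idempotents of $\End(\one)$, we may assume that the units of $\cE$, $\cZ$ and $\cZ\boxtimes\cZ$ are simple. A tensor functor between finite tensor categories is exact. By (P1), it therefore has a left adjoint, and it has a right adjoint if and only if it preserves projective objects. The compact projective objects of $\cZ\boxtimes\cZ$ are retracts of objects $P\boxtimes P'$ with $P$ and $P'$ projective, so (S2) holds. Note that $d=\dim(R)$ is the composite of the unit $\one\rightarrow R$ with $\tr$.

Assume that $\cZ$ is separable. Then $\tr:R\rightarrow\one$ is non-zero by Lemma \ref{lem:trace}, hence an epimorphism. The functor $\Gamma'=u^R\boxtimes u^R$ is exact, and it inverts $\one\rightarrow R$, because $\Gamma'(\one)\cong\one\cong u^R(\one)\cong\Gamma'(R)$. So $\Gamma'(d)$ is an epimorphism, and $d\neq 0$.

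Conversely, assume that $d\neq 0$. Then $\tau$ is a non-zero map out of the simple $R$-module $R$. It is a monomorphism between objects of equal length, so (S3) holds.

For (S1), let $Q$ be the projective cover of the unit of $\cZ$. Recall that projective and injective objects coincide in a finite tensor category. As $T$ is exact, the object $T^R(Q)\cong(Q\boxtimes\one)\otimes R$ is injective. Since $\one$ is a retract of $R$, we find that $Q\boxtimes\one$ is projective. The functor $u^L\boxtimes\cZ$ preserves projectives, because its right adjoint is exact. Hence $uu^L(Q)$ is projective in $\cZ$. There is a non-zero map $u^L(Q)\rightarrow\one$, so every projective object $P$ of $\cE$ is a retract of $P\otimes u^L(Q)$. Thus $u$ preserves projectives.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:finite}]
By Theorem \ref{main:general} and Proposition \ref{prop:dimension}, it is enough to know that $\cA$ is invertible over $\cZ$. If $\kk$ is algebraically closed, this is \cite[Theorem 3.5.1]{D:relative}.

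In general, $\cA$ is 3-dualizable over both $\mathrm{Vec}$ and $\cZ$, being a pre-tensor category. Its extension of scalars $\cA_{\overline{\kk}}$ is a finite braided tensor category, whose symmetric center is $\cZ_{\overline{\kk}}$ by \eqref{eq:basechange}. So the functors $\cA_w$ with $|w|=3$, formed over $\cZ$, become equivalences after extending scalars to $\overline{\kk}$. Extension of scalars is comonadic on any $\kk$-linear locally presentable category, since $\kk\rightarrow\overline{\kk}$ splits linearly. These functors are therefore equivalences, and $\cA$ is invertible over $\cZ$.
\end{proof}

\begin{Example}
Suppose that $\cZ_{(2)}(\cA)=\mathrm{Rep}(G)$ for a finite group scheme $G$, and let $\cE=\mathrm{Rep}(G/K)$ for a normal subgroup scheme $K$. Then $\mathbb{F}_{\cE/\cZ}=\mathcal{O}(K)$. So the finite braided tensor category $\cA$ is fully dualizable over $\mathrm{Rep}(G/K)$ if and only if the order of $K$ is invertible in $\kk$. None of $\cE$, $\cZ$ and $\cA$ needs to be semisimple.
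\end{Example}

\subsection{A Base without Enough Points}

We now prove Theorem \ref{main:counter}. The base is an interpolation category of linear relations, in the spirit of \cite{Kno}. It contains a finite abelian group of invertible order, equipped with a bicharacter whose radical has non-invertible order.

For each index $(a,b)\in\mathbb{N}^2$, set $N=\mathbb{F}_2^a$ and $G=N\oplus\mathbb{F}_2^b\oplus\mathbb{F}_2^b$. Endow $G$ with the bilinear form
$$\langle(n,x,y),(n',x',y')\rangle=x\cdot y'.$$
We view $t=|G|$ and $\lambda=2^{-b}$ as functions on $\mathbb{N}^2$. They are algebraically independent, so $|N|=t\lambda^2$ is not invertible in the ring $S=\mathbb{C}[t^{\pm1},\lambda]$.

Let $O$ be the object of $\prod_{\mathbb{N}^2}\mathrm{Vec}$ given at each index by the space of complex functions on $G$. A morphism $O^{\otimes m}\rightarrow O^{\otimes n}$ is a family of matrices, that is, of functions on $G^{m+n}$. Given a finite dimensional $\mathbb{F}_2$-vector space $L$, a linear map $\ell:L\rightarrow\mathbb{F}_2^{m+n}$, and a bilinear form $B$ on $L$, define such a morphism by
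$$[L,\ell,B](g)=\sum_{\substack{z\in L\otimes G\\ (\ell\otimes G)(z)=g}}(-1)^{(B\otimes\langle-,-\rangle)(z,z)}.$$
These morphisms include the identities, the symmetries, and the standard self-duality of $O$. They are closed under tensor products, by taking direct sums of the data. They are closed under composition, by restricting $B\oplus B'$ to the fiber product $L\times_{\mathbb{F}_2^n}L'$. Their $S$-linear combinations therefore form a symmetric monoidal subcategory $\cD$ of $\prod_{\mathbb{N}^2}\mathrm{Vec}$, with objects $O^{\otimes n}$, all of which have duals. For $m=n=0$, we compute
$$[L,0,B]=|N|^{\dim L}\Big(\sum_{x,y\in L}(-1)^{B(x,y)}\Big)^b=t^{\dim L}\lambda^{\mathrm{rank}(B)}.$$
Hence $\End_{\cD}(\one)=S$.

Let $\cE$ be the category of $\mathbb{C}$-linear presheaves on $\cD$ with the Day convolution product. It is a symmetric pre-tensor category containing $\cD$ as a full subcategory. Each index gives a point $\cE\rightarrow\mathrm{Vec}$, and equalities between morphisms of $\cD$ can be checked at these points.

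The usual formulas make $O$ a commutative and cocommutative Hopf algebra in $\cD$, and $r=(-1)^{\langle-,-\rangle}:\one\rightarrow O\otimes O$ is an $R$-matrix. The algebra $O$ is separable in $\cD$, by means of the characteristic function of the diagonal. So is the group algebra $O^*$, by means of $t^{-1}\sum_gg\otimes g$. We set
$$\cA=\Mod_{\cE}(O),$$
with the braiding given by $r$. It is an $\cE$-enriched braided pre-tensor category, with compact projective generators $X\otimes O$ for $X$ in $\cD$.

\begin{Lemma}\label{lem:examplecenter}
The characteristic function $\chi$ of $N$ is a morphism $\one\rightarrow O$ of $\cD$, and $\cZ=\Mod_{\cE}(\chi O)$.
\end{Lemma}
\begin{proof}
The double braiding is the action of the bicharacter $\beta=rr_{21}$, whose radical is $N$. So $\chi=t^{-1}\sum_g\beta(-,g)$ lies in $\cD$. If $V$ is in $\cZ$, then $\beta$ acts as the identity on $V\otimes O$. Precomposing with the unit of $O$ and postcomposing with $t^{-1}\sum_g:O\rightarrow\one$, we see that $\chi$ acts as the identity on $V$. The converse follows from $\beta\cdot(\chi\otimes 1)=\chi\otimes 1$.
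\end{proof}

\begin{proof}[Proof of Theorem \ref{main:counter}]
We first show that $\cA$ is fully dualizable over $\cE$. It is 3-dualizable, being a pre-tensor category. Consider a map $A\rightarrow A'$ of algebras in $\cE$, with $A$ separable and $A'$ dualizable. Restriction along it has ordinary left and right adjoints. The right adjoint is cocontinuous, because on underlying objects it is a retract of $A'^*\otimes(-)$.

By Lemma \ref{lem:examplecenter}, the functor $u$ is restriction along the counit $\chi O\rightarrow\one$. The target of $\Phi$ is the Drinfeld center of $\cA$ relative to $\cE$. This is the category of Yetter-Drinfeld modules over $O$ in $\cE$, see \cite{Lau}, that is, of modules over the separable algebra $D=O\otimes O^*$. The functor $\Phi$ is restriction along the algebra map $D\rightarrow O\otimes O$ determined by $r$. Thus $u$ and $\Phi$ have cocontinuous ordinary adjoints on both sides. These are adjoints of 3-morphisms by (P1), as all the monoidal categories acting are generated by objects with duals. Proposition \ref{prop:criterion} shows that $\cA$ is fully dualizable.

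Next, suppose that $\cZ$ were separable over $\cE$. The functor $T$ is restriction along the comultiplication of $\chi O$, so the underlying algebra of $R=T^R(\one)$ in $\cE$ is the dual Hopf algebra $(\chi O)^*$. This is a retract of $O^*$, given at each index by the group algebra $\mathbb{C}[N]$. By Lemma \ref{lem:trace}, it would have a separability idempotent in $\cE$. Separability idempotents of commutative algebras are unique, so at each index this one would equal $|N|^{-1}\sum_{n\in N}n\otimes n$. Taking the coefficient of $0\otimes 0$ is a morphism of $\cD$. We would get $|N|^{-1}\in S$, which is false.

Finally, suppose that $\cA$ were invertible over $\cZ$. Then the factorization functor from $\cA\boxtimes_{\cZ}\cA^{\rev}$ to the Drinfeld center of $\cA$ relative to $\cZ$ would be an equivalence. As $r$ is trivial on $N\times G$ and on $G\times N$, this relative center consists of the $D$-modules on which $(\chi O)^*$ acts through its counit. It is therefore $\Mod_{\cE}(D')$, where $D'=D\otimes_{(\chi O)^*}\one$. This category would be generated under colimits by the objects $\Phi(X\otimes O\otimes O)$ with $X$ in $\cD$. Its compact projective object $D'$ would then be a retract of a finite sum of such objects. So $D'$ would be dualizable in $\cE$, and would have a dimension in $S$. But at each index, $D'$ is the vector space $\mathbb{C}^G\otimes\mathbb{C}[G/N]$, of dimension $t\lambda^{-2}$. This function does not belong to $S$.
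\end{proof}

\end{document}
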